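\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage{enumitem}

\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\nchn}{\binom{n}{\lfloor n/2\rfloor}}
\newcommand\bfly{{\bowtie}}
\newcommand\La{{\rm La}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title[Counting $2$-chains in butterfly-free families]{A short proof of the bound on $2$-chains in butterfly-free families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Balogh, Martin, Nagy and Patk\'os proved that for $n\ge 5$ a butterfly-free subfamily of $2^{[n]}$ has at most $\ceil{\frac n2}\nchn$ comparable pairs, and they found the extremal families for $n\ge 7$. We give a short, self-contained proof, in which each full chain is classified by its first set that contains two members of the family.

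The argument also yields the following:
\begin{itemize}
\item[(i)] The description of the extremal families is valid for every $n\ge5$.
\item[(ii)] A $K_{s,t}$-free family has at most $\binom{s+t-1}{k}\ceil{\frac n2}\nchn$ chains with $k$ elements.
\item[(iii)] For $n=4$, the largest number of comparable pairs in a butterfly-free family is $14$.
\end{itemize}
\end{abstract}

\section{Introduction}

Let $2^{[n]}$ be the family of all subsets of $[n]=\{1,\dots,n\}$, ordered by inclusion. Its $j$th \emph{level} $\binom{[n]}{j}$ consists of the sets of size $j$. A \emph{full chain} is a chain with one set from each level.

A family $\cF\subseteq 2^{[n]}$ is \emph{$P$-free}, for a poset $P$, if there is no order-preserving injection from $P$ to $\cF$. We write $P_k$ for the $k$-element chain, and $K_{s,t}$ for the poset in which each of $s$ minimal elements lies below each of $t$ maximal elements. The \emph{butterfly} is $\bfly=K_{2,2}$. Thus $\cF$ is $\bfly$-free when it has no four distinct members $A,A',B,B'$ with $A\cup A'\subseteq B\cap B'$.

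The problem of finding the largest $P$-free family begins with Sperner~\cite{S1928}, who solved it for $P_2$. For the butterfly, De Bonis, Katona and Swanepoel~\cite{DKS} showed that two middle levels are optimal when $n\ge3$.

\subsection{Previous Results}

Gerbner, Keszegh and Patk\'os~\cite{GKP} proposed counting copies of a second poset in a $P$-free family. We need only the case of chains.

\begin{defn}
$\La(n,P,\#P_k)$ is the largest number of $k$-element chains in a $P$-free family $\cF\subseteq2^{[n]}$. A $2$-element chain of $\cF$ is called a \emph{containment}.
\end{defn}

For $P$ of height two, Gerbner, Methuku, Nagy, Patk\'os and Vizer~\cite{GMNPV} obtained $\La(n,P,\#P_2)=O(n2^n)$ and conjectured that a factor $\sqrt n$ can be saved. Balogh, Martin, Nagy and Patk\'os~\cite{BMNP} confirmed this by showing that $\La(n,K_{s,t},\#P_k)=O\bigl(n\nchn\bigr)$. They also solved the butterfly case exactly.

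\begin{theorem}[Balogh--Martin--Nagy--Patk\'os~\cite{BMNP}]\label{thm:old}
If $n\ge5$, then $\La(n,\bfly,\#P_2)=\ceil{\frac n2}\nchn$. If $n\ge7$, then every extremal family is a union of two middle levels.
\end{theorem}

The only proof known to us is that of~\cite{BMNP}; its upper bound part appears also in the preprint of Nagy and Patk\'os~\cite{NP}. It starts from the containments and reserves a set of full chains for each group of them. The family is split into minimal, middle and maximal members, and the containments in $3$-chains are grouped greedily. For each remaining containment, two auxiliary families are used to select its chains. Three checks then show that no chain was reserved twice. The extremal families are found by a further argument that depends on the parity of $n$.

\subsection{New results}

We give a shorter proof of Theorem~\ref{thm:old}. It also covers the extremal families for $n=5$ and $n=6$, which were not determined in~\cite{BMNP}.

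\begin{theorem}\label{thm:K22}
For every $n\ge5$,
\[
\La(n,\bfly,\#P_2)=\ceil{\frac n2}\nchn ,
\]
and the extremal families are exactly $\binom{[n]}{j}\cup\binom{[n]}{j+1}$ with $j\in\{\ceil{n/2}-1,\floor{n/2}\}$.
\end{theorem}

Our proof starts from the full chains instead of the containments. A single rule sorts the full chains into blocks, and we count the members of $\cF$ that each block can meet. The blocks are disjoint by definition, and no containment is missed because each lies on some full chain. So nothing has to be grouped, selected or checked for disjointness. In the case of equality, every full chain turns out to meet $\cF$ exactly twice, which determines $\cF$ for both parities at once.

The same partition settles the value for $n=4$, where~\cite{BMNP} gives the lower bound $13$.

\begin{theorem}\label{thm:four}
$\La(4,\bfly,\#P_2)=14$.
\end{theorem}

In its plainest form, the argument gives the $K_{s,t}$ bound of~\cite{BMNP} with an explicit constant.

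\begin{theorem}\label{thm:Kst}
For all $s,t\ge2$ and $n,k\ge1$,
\[
\La(n,K_{s,t},\#P_k)\le\binom{s+t-1}{k}\ceil{\frac n2}\nchn .
\]
\end{theorem}

Several ingredients come from earlier work. Counting full chains is Lubell's method~\cite{Lub}. Partitioning them into blocks is the method of Griggs, Li and Lu~\cite{GLL}, who bound the size of a butterfly-free family using one block for each middle member of a $3$-chain. The two estimates in~\eqref{eq:frac} below are those used in~\cite{BMNP,NP}, and the first is close to O'Neil's count~\cite{ON} of the edges of a cube cut by a hyperplane. The place where a full chain crosses our threshold is a variant of the \emph{critical pair} from the $K_{s,t}$ proof in~\cite{BMNP}. What is new is that one such threshold, applied to all full chains, gives the exact bound together with its equality case.

Section~\ref{sec:main} contains the proofs of Theorems~\ref{thm:K22} and~\ref{thm:Kst}, and Section~\ref{sec:four} that of Theorem~\ref{thm:four}. Two questions are raised in Section~\ref{sec:open}.

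\section{Proofs of Theorems~\ref{thm:K22} and~\ref{thm:Kst}}\label{sec:main}

A \emph{member} always means a member of the family $\cF$ under discussion, and every set contains itself. A \emph{step} is a pair of sets $S\subset T$ with $|T|=|S|+1$. Put
\[
M=\ceil{\frac n2}\nchn=n\binom{n-1}{\floor{(n-1)/2}} .
\]
The fraction of all full chains that pass through a given step $S\subset T$, or through a given set $T$, is respectively
\begin{equation}\label{eq:frac}
\frac1{n\binom{n-1}{|S|}}\ge\frac1M
\qquad\text{or}\qquad
\frac1{\binom n{|T|}}\ge\frac{\ceil{n/2}}M .
\end{equation}

Theorem~\ref{thm:Kst} comes first, as it shows the idea in a few lines. The proof of Theorem~\ref{thm:K22} does not depend on it.

\begin{proof}[Proof of Theorem~\ref{thm:Kst}]
Let $\cF$ be $K_{s,t}$-free. We may assume $|\cF|\ge s$. On each full chain, mark the step $S\subset T$ in which $T$ is the first set containing at least $s$ members. All full chains through this step mark it, so by~\eqref{eq:frac} at most $M$ different steps are marked.

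At most $s-1$ members are contained in $S$. At most $t$ members contain $T$, since otherwise $t$ of them contain it properly and we get a $K_{s,t}$. Hence the full chains through a marked step meet at most $s+t-1$ members in total. Every $k$-chain of $\cF$ lies on a full chain, so there are at most $\binom{s+t-1}{k}M$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K22}]
The family $\binom{[n]}j\cup\binom{[n]}{j+1}$ is $\bfly$-free, because two distinct $j$-sets lie in at most one common $(j+1)$-set. It has $n\binom{n-1}j$ containments, and this equals $M$ exactly for the values of $j$ in the theorem.

\medskip
\noindent\emph{The upper bound.}
Let $\cF$ be $\bfly$-free with $c\ge1$ containments. On a full chain, let $T$ be the first set that contains at least two members, and let $S$ be the set just before it. These exist because $[n]$ contains at least two members and $\emptyset$ does not. We define the \emph{gate} of the chain as follows.

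\begin{enumerate}[label=(\alph*)]
\item If at most one member contains $T$, the gate is $\{S,T\}$. All full chains through $S$ and $T$ then have this gate. Together they meet at most two members, one contained in $S$ and one containing $T$.

\item If at least two members contain $T$, the gate is $\{T\}$. Any two members contained in $T$ and any two containing $T$ must have a set in common, or they form a butterfly, and this set can only be $T$. So $T$ is a member, with exactly one member $A\subsetneq T$ and exactly one member $B\supsetneq T$. No proper subset of $T$ contains two members, so all full chains through $T$ have this gate. Together they meet only the members $A,T,B$.
\end{enumerate}

Partition the full chains into \emph{blocks} according to their gates. Say that a block \emph{covers} a containment if one of its chains passes through both sets. Every containment is covered by some block. A block of type (a) covers at most one, and a block of type (b) at most three. If there are $a$ and $b$ blocks of the two types, then
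\begin{equation}\label{eq:main}
c\ \le\ a+3b\ \le\ a+\ceil{\frac n2}b\ \le\ M .
\end{equation}
The second inequality uses $n\ge5$. The third follows from~\eqref{eq:frac}, since each block consists of all full chains through its gate.

\medskip
\noindent\emph{The case of equality.}
Suppose $c=M$. Equality at the left of~\eqref{eq:main} means that every block covers a containment, and that no containment is covered by two blocks. Equality at the right means that every gate attains its bound in~\eqref{eq:frac}, so neither $\emptyset$ nor $[n]$ belongs to a gate.

Let the block with gate $\cG$ cover $A\subsetneq B$. As no other block does, every full chain through $A$ and $B$ passes through $\cG$. But the only sets common to all these chains are $\emptyset,A,B,[n]$, since any other set on such a chain can be replaced by the second set lying between its two neighbors. Hence $\cG\subseteq\{A,B\}$. This rules out type (b), where we could take $A\subsetneq T\subsetneq B$. So every gate has type (a) and consists of two members. It follows that \emph{every full chain meets $\cF$ in exactly two sets, and they are consecutive}.

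If $X'$ arises from $X$ by exchanging one element for another, then there are two full chains that differ only in that one uses $X$ and the other uses $X'$. Both meet $\cF$ twice, so $X\in\cF$ if and only if $X'\in\cF$. Any two sets of the same size are linked by such exchanges. Therefore $\cF$ is a union of levels, and hence of two consecutive levels. The first paragraph of the proof identifies them.
\end{proof}

\section{Proof of Theorem~\ref{thm:four}}\label{sec:four}

Here we omit braces and commas, so that $134$ stands for $\{1,3,4\}$.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
For the lower bound, take the family consisting of $1$, $2$, $134$, $234$ and all six $2$-sets. It appears in~\cite{GLL} as a butterfly-free family of maximum size. The members $1$, $2$ and $34$ are properly contained in the members
\[
12,\,13,\,14,\,134;\qquad 12,\,23,\,24,\,234;\qquad 134,\,234,
\]
respectively, and each of $13,14,23,24$ is properly contained in one member. This gives $14$ containments. Any two of the three lists share only one set, so there is no butterfly.

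For the upper bound, form the blocks as in Section~\ref{sec:main}; their construction did not use $n\ge5$. Now~\eqref{eq:frac} gives $a+2b\le12$. In a block of type (b), the containment $A\subsetneq B$ also lies on a full chain avoiding $T$, so it is covered by a second block. Sharing each containment equally among the blocks that cover it, we obtain
\[
c\le a+\tfrac52b\le\tfrac54(a+2b)\le15 .
\]

Suppose $c=15$. Then $a=0$ and $b=6$, and equality in~\eqref{eq:frac} shows that the gates are given by the six $2$-sets. So every $2$-set is a member, properly contains exactly one member, and is properly contained in exactly one. The sets $12,13,23$ cannot each contain exactly one singleton member, because every singleton lies in an even number of them. Hence $\emptyset\in\cF$, and no singleton is a member. By complementation, $[4]\in\cF$ and no $3$-set is a member. But then $c=13$, a contradiction.
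\end{proof}

\section{Open problems}\label{sec:open}

For the butterfly, the exact constant comes from the rigid structure in case (b). We do not know what should replace it for larger $s$ and $t$.

\begin{problem}
For fixed $s,t\ge2$, does $\La(n,K_{s,t},\#P_2)/M$ converge as $n\to\infty$, and if so, to what limit?
\end{problem}

Our treatment of equality needs every estimate in~\eqref{eq:main} to be tight, which suggests asking what happens when they are nearly tight.

\begin{problem}
Describe the $\bfly$-free families in $2^{[n]}$ that have $(1-o(1))M$ containments.
\end{problem}

\end{document}
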